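\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Barc}{\mathbf{Barc}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Bars from Subspaces:\\ A Short Proof of the Induced Matching Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

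\begin{document}
\maketitle

\begin{abstract}
A morphism of pointwise finite dimensional persistence modules induces a matching of their barcodes. The induced matching theorem of Bauer and Lesnick says that if the morphism has a small kernel or cokernel, then so does the matching. We derive this theorem, in full generality, from one observation: the $k$th largest bar with a given death contains $t$ exactly when the module has, at index $t$, a $k$-dimensional subspace whose nonzero vectors all have that death. The theorem follows by pushing such a subspace forward along an internal map. The same argument describes barcodes so that the matchings induced by monomorphisms become inclusions of sets, and it sharpens the theorem to an inequality of ranks.
\end{abstract}

\section{Introduction}

Barcodes are useful in data analysis because they are stable. Cohen-Steiner, Edelsbrunner, and Harer proved this for the persistent homology of functions \cite{CEH}, and Chazal et al.\ recast it as a statement about interleaved persistence modules, the \emph{algebraic stability theorem} \cite{CCGGO}. Bauer and Lesnick deduced algebraic stability from a result about a single morphism, the \emph{induced matching theorem} \cite{BL15}; see also the exposition in \cite{PRSZ}. In \cite{BL20} they reformulated and reproved that result in a category $\Barc$ of barcodes.

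Other short proofs of algebraic stability are known. Bjerkevik combines a rank estimate with Hall's marriage theorem \cite{Bj}. Moy reads a matching off the pivots of a reduced matrix when there are finitely many bars, and reaches more general modules by approximation \cite{Moy}. Pivots are also used to define matchings in \cite{GST}. These works concern matchings other than that of Bauer and Lesnick.

This paper gives a short proof of the induced matching theorem itself, for the original matching. It covers all pointwise finite dimensional (p.f.d.) modules at once, with no case distinctions for infinite barcodes, unbounded bars, or open and closed endpoints. The only result about persistence modules that we quote is the structure theorem, which is needed to define barcodes.

\subsection{The induced matching theorem}

Let $f:M\to N$ be a morphism of p.f.d.\ persistence modules. Among the bars with a given birth, match the $k$th largest in $\B(M)$ to the $k$th largest in $\B(\im f)$. Among the bars with a given death, match the $k$th largest in $\B(\im f)$ to the $k$th largest in $\B(N)$. The composite is the \emph{induced matching} $\X(f)$.

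For $\delta\ge0$, a module $M$ is \emph{$\delta$-trivial} if all the maps $M_{t,t+\delta}$ vanish. A barcode is \emph{$\delta$-trivial} if none of its bars contains both $t$ and $t+\delta$, for any $t$.

\begin{theorem}[Induced Matching Theorem {\cite[Theorem 1.4]{BL20}}]\label{thm:IMT}
Let $f:M\to N$ be a morphism of p.f.d.\ persistence modules. Then $\X(f):\B(M)\to\B(N)$ is a morphism of $\Barc$, and for every $\delta\geq 0$:
\begin{enumerate}[(i)]
\item if $\ker f$ is $\delta$-trivial, then $\ker\X(f)$ is $\delta$-trivial;
\item if $\coker f$ is $\delta$-trivial, then $\coker\X(f)$ is $\delta$-trivial.
\end{enumerate}
\end{theorem}

\paragraph{The idea of the proof}
Call a subspace of $N_t$ \emph{pure} if its nonzero vectors all die at the same moment. Pure subspaces detect the sorted bars (Lemma~\ref{lem:pure}). A pure subspace of $\im f$ is a pure subspace of $N$, so each bar of $\im f$ lies in its partner in $\B(N)$. Conversely, if $\coker f$ is $\delta$-trivial, then a pure subspace of $N$ that survives for time $\delta$ becomes a pure subspace of $\im f$. This gives (ii), and (i) is its dual.

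\paragraph{Comparison with earlier proofs}
The proof in \cite{BL20} has four ingredients:
\begin{enumerate}[(a)]
\item bar-counting functors, built as subquotients from intersections and unions of kernels and images, and shown to preserve monomorphisms;
\item the functoriality of $\X$ on monomorphisms and on epimorphisms;
\item a factorization criterion for $\delta$-trivial (co)kernels in Puppe-exact categories, applied once to modules and once to barcodes;
\item the computation of the matching induced by the shift morphism $M\to M(\delta)$.
\end{enumerate}
The proof in \cite{BL15} follows the same plan in concrete terms: it first treats submodules and quotients, and then compares $\im f$ with the image of a shift morphism. Here a coordinate projection replaces (a), and (b), (c), and (d) are not needed. We also use no matrix reduction, marriage theorem, or limit argument.

The sorted matching, the comparison of a submodule's bars with those of the ambient module, and the use of duality are all due to Bauer and Lesnick. Lemma~\ref{lem:pure} is a max--min principle in the style of Courant and Fischer. Usher and Zhang use a principle of this kind to describe the lengths of the finite bars of a filtered complex \cite{UZ}. The lemma can also be read as a criterion for embedding a power of an interval module. In that form it is a special case of the submodule theorem of \cite{BL15}; compare the embedding criteria for quiver representations in \cite{KR}. Our point is that this special case has an immediate proof and yields the whole theorem, for every $\delta$.

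\subsection{Algebraic stability}

For completeness, we also deduce the stability theorem in its sharp, categorical form.

\begin{theorem}[Algebraic stability and its converse {\cite[Theorem 1.7]{BL20}}]\label{thm:AST}
For p.f.d.\ persistence modules $M$ and $N$ and $\delta\geq0$, there is a $\delta$-interleaving between $M$ and $N$ exactly when there is one between $\B(M)$ and $\B(N)$.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:barcodes} fixes notation and spells out what kernels and cokernels of barcodes are. Section~\ref{sec:IMT} proves Theorem~\ref{thm:IMT}, and Section~\ref{sec:AST} deduces Theorem~\ref{thm:AST}. Section~\ref{sec:labels} uses pure subspaces to construct barcodes as diagrams of sets and to prove the rank inequality.

\section{Barcodes}\label{sec:barcodes}

\subsection{Barcodes of persistence modules}

Fix a field $K$. A \emph{module} will always mean a p.f.d.\ persistence module, that is, a functor $M$ from the poset $\R$ to finite dimensional $K$-vector spaces. We write $M_{t,u}:M_t\to M_u$ for its internal maps. A \emph{barcode} is an indexed family of nonempty intervals of $\R$, called \emph{bars}. The interval module $K^I$ is $K$ on $I$ and $0$ elsewhere, with identity maps within $I$.

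\begin{theorem}[Structure theorem \cite{CB}]
Every module $M$ is isomorphic to $\bigoplus_{I\in\B(M)}K^I$ for a barcode $\B(M)$, which is unique up to reindexing.
\end{theorem}

We number the copies of each interval in $\B(M)$ by $1,2,\dots$. A choice of decomposition gives each $M_t$ a basis $(e_I)$ indexed by the bars containing $t$. The map $M_{t,u}$ sends $e_I$ to $e_I$ if $u\in I$, and to $0$ otherwise.

\paragraph{Births and deaths}
For $S\subseteq\R$, put
\[
\dn S=\{r\mid r\le s\text{ for some }s\in S\},\qquad
\up S=\{r\mid r\ge s\text{ for some }s\in S\}.
\]
We call $\up I$ the \emph{birth} and $\dn I$ the \emph{death} of an interval $I$. These sets record the endpoints of $I$ together with their types, and $I=\up I\cap\dn I$. Deaths are totally ordered by inclusion.

\subsection{The category of barcodes}

The following definitions are from \cite{BL20}. An interval $I$ \emph{overlaps $J$ above} if
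\[
I\cap J\neq\emptyset,\qquad I\subseteq\up J,\qquad J\subseteq\dn I .
\]
A morphism $\sigma:\C\to\C'$ in $\Barc$ is an \emph{overlap matching}: a partial bijection between the bars such that $I$ overlaps $J$ above whenever $(I,J)\in\sigma$. To form the composite $\tau\bullet\sigma$, compose the partial bijections and discard all pairs of disjoint intervals. The zero morphisms are the empty matchings.

\subsection{Kernels and cokernels of barcodes}\label{sec:kernels}

Let $\sigma:\C\to\C'$ be an overlap matching, and write $\sigma(I)=\emptyset$ and $\sigma^{-1}(J)=\emptyset$ for unmatched bars. Then
\begin{equation}\label{eq:ker}
\ker\sigma=\bigl(I\setminus\sigma(I)\bigr)_{I\in\C},\qquad
\coker\sigma=\bigl(J\setminus\sigma^{-1}(J)\bigr)_{J\in\C'},
\end{equation}
with empty sets omitted \cite[Proposition 2.6]{BL20}. The reader may take \eqref{eq:ker} as a definition. To be self-contained, we check that it agrees with the categorical one.

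The set $I'=I\setminus\sigma(I)=I\setminus\dn\sigma(I)$ is a final segment of $I$. So matching each nonempty $I'$ to $I$ gives an overlap matching $\kappa$, and $\sigma\bullet\kappa=0$. Suppose that $\sigma\bullet\tau=0$ and $(H,I)\in\tau$. Then $H$ misses $\sigma(I)$, so $H\cap I'=H\cap I\ne\emptyset$. Moreover, $H\subseteq\up(H\cap I)\subseteq\up I'$ and $I'\subseteq I\subseteq\dn H$. Hence the pairs $(H,I')$ form an overlap matching $\tau'$ with $\kappa\bullet\tau'=\tau$. It is unique, because $\kappa$ is injective and composing with it discards no pair. Thus $\kappa$ is a kernel of $\sigma$. Reflecting $\R$ and reversing matchings identifies $\Barc$ with its opposite category, which gives the formula for cokernels.

\section{The induced matching theorem}\label{sec:IMT}

\subsection{A characterization of the bars by subspaces}

The bars of a module $M$ with a given death $D$ are nested. List them from largest to smallest, with copies of an interval in numerical order. Each has only finitely many predecessors, since these all contain any chosen point of it. We may therefore write $M[D,k]$ for the $k$th bar in the list, and we set $M[D,k]=\emptyset$ if there are fewer than $k$. In the same way, $M\langle U,k\rangle$ denotes the $k$th largest bar with birth $U$, or $\emptyset$.

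\begin{definition}[Pure subspaces]
The \emph{death} of a nonzero vector $v\in M_t$ is the set
\[
\dn\{u\ge t\mid M_{t,u}v\neq0\}.
\]
A subspace of $M_t$ is \emph{$D$-pure} if each of its nonzero vectors has death $D$.
\end{definition}

\begin{lemma}\label{lem:pure}
We have $t\in M[D,k]$ if and only if $M_t$ has a $D$-pure subspace of dimension $k$.
\end{lemma}

\begin{proof}
Let $P\subseteq M_t$ be the span of the basis vectors $e_I$ with $\dn I=D$. Since the list of bars is decreasing, $t\in M[D,k]$ if and only if $\dim P\ge k$.

A nonzero vector $\sum c_Ie_I\in M_t$ has nonzero image at $u\geq t$ exactly when some $I$ with $c_I\ne0$ contains $u$. Its death is therefore $\max\{\dn I\mid c_I\neq0\}$. It follows that $P$ is $D$-pure, and that the coordinate projection $M_t\to P$ is injective on every $D$-pure subspace. So a $D$-pure subspace of dimension $k$ exists if and only if $\dim P\geq k$.
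\end{proof}

\subsection{Bars of submodules and quotients}

\begin{proposition}[Submodules]\label{prop:sub}
Let $L$ be a submodule of $N$. For all $D$ and $k$:
\begin{enumerate}[(i)]
\item $L[D,k]\subseteq N[D,k]$;
\item if $N/L$ is $\delta$-trivial and $t,t+\delta\in N[D,k]$, then $t+\delta\in L[D,k]$.
\end{enumerate}
\end{proposition}

\begin{proof}
A vector of $L$ has the same death in $L$ as in $N$, so (i) follows from Lemma~\ref{lem:pure}.

For (ii), the lemma gives a $D$-pure subspace $W\subseteq N_t$ of dimension $k$. Since $t+\delta\in D$, the map $N_{t,t+\delta}$ sends each nonzero vector of $W$ to a nonzero vector, again with death $D$. So the image of $W$ is $D$-pure of dimension $k$. It lies in $L_{t+\delta}$ because $N/L$ is $\delta$-trivial. By the lemma, $t+\delta\in L[D,k]$.
\end{proof}

\begin{corollary}[Quotients]\label{cor:quot}
Let $q:M\to L$ be an epimorphism. For all $U$ and $k$:
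\begin{enumerate}[(i)]
\item $L\langle U,k\rangle\subseteq M\langle U,k\rangle$;
\item if $\ker q$ is $\delta$-trivial and $t,t+\delta\in M\langle U,k\rangle$, then $t\in L\langle U,k\rangle$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M^*$ be the module with $M^*_t=\Hom(M_{-t},K)$ and the transposed internal maps. Taking dual bases shows that its bars are the reflections of those of $M$, so $M^*[-U,k]=-M\langle U,k\rangle$, and likewise for $L$. The transpose of $q$ embeds $L^*$ in $M^*$ with quotient $(\ker q)^*$, which is $\delta$-trivial if $\ker q$ is. Apply Proposition~\ref{prop:sub} to this embedding, using the indices $-t-\delta$ and $-t$ in (ii).
\end{proof}

\subsection{Proof of the induced matching theorem}

\begin{proof}[Proof of Theorem~\ref{thm:IMT}]
Let $L=\im f$. Each bar $H$ of $L$ occurs once in the lists by birth and once in the lists by death, say as $L\langle U,j\rangle$ and as $L[D,k]$. By definition, $\X(f)$ consists of the corresponding pairs
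\[
I=M\langle U,j\rangle,\qquad J=N[D,k].
\]
Parts (i) of Proposition~\ref{prop:sub} and Corollary~\ref{cor:quot} give $H\subseteq I\cap J\subseteq U\cap D=H$. So the bars $I$ and $J$ exist, and $I\cap J=H$. Also $I\subseteq\up H\subseteq\up J$ and $J\subseteq\dn H\subseteq\dn I$. Hence $\X(f)$ is an overlap matching.

By \eqref{eq:ker}, the bars of $\ker\X(f)$ and of $\coker\X(f)$ are, respectively, the nonempty sets
\begin{equation}\label{eq:diff}
M\langle U,j\rangle\setminus L\langle U,j\rangle
\qquad\text{and}\qquad
N[D,k]\setminus L[D,k].
\end{equation}
Claim (i) is now Corollary~\ref{cor:quot}\,(ii), and claim (ii) is Proposition~\ref{prop:sub}\,(ii).
\end{proof}

\begin{remark}[Monos and epis]
We did not use functoriality \cite[Theorem 1.1]{BL20}, but it can be read off. For a monomorphism $f:M\to N$, the matching $\X(f)$ sends each bar $M[D,k]$ to the bar $N[D,k]\supseteq M[D,k]$. This rule respects identities and composition. The matching is injective, and postcomposing with it discards no pair, so it is a monomorphism of $\Barc$. The case of epimorphisms is dual.
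\end{remark}

\subsection{Concrete formulation}\label{sec:concrete}

Write $I(\delta)=\{t\mid t+\delta\in I\}$. In terms of endpoints, Theorem~\ref{thm:IMT} takes the following form, which is \cite[Theorem 3.1]{BL20}.

\begin{corollary}\label{cor:concrete}
Let $f:M\to N$ be a morphism of modules.
\begin{enumerate}[(i)]
\item If $\ker f$ is $\delta$-trivial, then $\X(f)$ matches every $I\in\B(M)$ with $I\cap I(\delta)\ne\emptyset$, and $I(\delta)\subseteq\dn J$ for all $(I,J)\in\X(f)$.
\item If $\coker f$ is $\delta$-trivial, then $\X(f)$ matches every $J\in\B(N)$ with $J\cap J(\delta)\ne\emptyset$, and $J\subseteq\up I(\delta)$ for all $(I,J)\in\X(f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
An unmatched bar is itself a bar of the kernel or cokernel, which gives the first half of each claim. Let $(I,J)\in\X(f)$ and $x\in I\cap J$. If $t\in I(\delta)\setminus\dn J$, then $x<t$, so $t$ and $t+\delta$ both lie in $I\setminus J$. If $t\in J\setminus\up I(\delta)$, then $t+\delta<x$, so both lie in $J\setminus I$. Theorem~\ref{thm:IMT} excludes the first possibility in case (i) and the second in case (ii).
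\end{proof}

\section{Interleavings and algebraic stability}\label{sec:AST}

\subsection{Interleavings}

The shift of a module is given by $M(\delta)_t=M_{t+\delta}$, and that of a barcode by $\C(\delta)=(I(\delta))_{I\in\C}$. Morphisms shift accordingly, and $\B(M(\delta))=\B(M)(\delta)$. For $\delta\geq0$, let $S^{M,\delta}:M\to M(\delta)$ have components $M_{t,t+\delta}$, and let $S^{\C,\delta}:\C\to\C(\delta)$ match $I$ to $I(\delta)$ whenever the two meet. A \emph{$\delta$-interleaving} between two modules, or two barcodes, $A$ and $A'$ consists of morphisms $f:A\to A'(\delta)$ and $g:A'\to A(\delta)$ whose composites satisfy
\[
g(\delta)\,f=S^{A,2\delta},\qquad f(\delta)\,g=S^{A',2\delta}.
\]

\subsection{Proof of algebraic stability}

The deduction follows \cite{BL20}, with the verifications written out. The converse direction goes back to Lesnick \cite{Les}.

\begin{proof}[Proof of Theorem~\ref{thm:AST}]
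Let $f,g$ be a $\delta$-interleaving between $M$ and $N$, and put $\varepsilon=2\delta$. The two interleaving equations show that $\ker f$ and $\coker f$ are $\varepsilon$-trivial. Let $\C=\B(M)$, $\C'=\B(N)(\delta)$, and $\sigma=\X(f):\C\to\C'$. By Corollary~\ref{cor:concrete},
\[
\rho=\{(J,I(\varepsilon))\mid (I,J)\in\sigma,\ J\cap I(\varepsilon)\neq\emptyset\}
\]
is an overlap matching $\C'\to\C(\varepsilon)$, and every $(I,J)\in\sigma$ satisfies
\[
I\cap I(\varepsilon)\subseteq\up J\cap\dn J=J,\qquad
J\cap J(\varepsilon)\subseteq\up I(\varepsilon)\cap\dn I(\varepsilon)=I(\varepsilon).
\]
A bar of $\C$ or $\C'$ that meets its own $\varepsilon$-shift belongs to some pair $(I,J)\in\sigma$, by the same corollary. The displayed inclusions then show that $(J,I(\varepsilon))\in\rho$. Hence $\rho\bullet\sigma=S^{\C,\varepsilon}$ and $\sigma(\varepsilon)\bullet\rho=S^{\C',\varepsilon}$. So $\sigma$ and $\rho(-\delta)$ form a $\delta$-interleaving between $\B(M)$ and $\B(N)$.

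For the converse, send a barcode $\C$ to $\bigoplus_{I\in\C}K^I$. Send an overlap matching $\sigma$ to the map that takes $e_I$ to $e_{\sigma(I)}$ at indices in $I\cap\sigma(I)$, and to $0$ at all other indices. This map is natural: if $t\le u$, $t\in I$, and $u\in\sigma(I)$, then $t$ and $u$ both lie in $I\cap\sigma(I)$. The assignment respects composition: if $I$ overlaps $J$ above and $J$ overlaps $H$ above, then $I\cap H\subseteq\up J\cap\dn J=J$. It also preserves shifts and the morphisms $S$. It therefore takes a $\delta$-interleaving between $\B(M)$ and $\B(N)$ to one between modules isomorphic to $M$ and $N$.
\end{proof}

\section{Constructing barcodes directly from subspaces}\label{sec:labels}

A barcode can be viewed as a diagram of sets and matchings, whose set at $t$ consists of the bars containing $t$. In \cite[Section 5]{BL20}, this diagram and the matchings induced by monomorphisms are expressed by formulas in the ranks of the internal maps. Pure subspaces give another description that does not mention a decomposition. For a subspace $V\subseteq M_t$, let
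\[
\Lambda(V)=\{(D,k)\mid k\geq 1,\ V\text{ contains a $D$-pure subspace of dimension }k\}.
\]
By Lemma~\ref{lem:pure}, $(D,k)\mapsto M[D,k]$ is a bijection from $\Lambda(M_t)$ to the set of bars containing $t$. Under these bijections, the internal matching from $t$ to $u$ is the identity on $\Lambda(M_t)\cap\Lambda(M_u)$. The matching induced by $L\subseteq N$ is the inclusion $\Lambda(L_t)\subseteq\Lambda(N_t)$.

Counting the elements of these sets sharpens Theorem~\ref{thm:IMT}. Let $\rank\C_{t,u}$ denote the number of bars of $\C$ containing both $t$ and $u$.

\begin{proposition}[Rank inequality]\label{prop:rank}
For every morphism of modules $f:M\to N$ and all $t\le u$,
\[
\rank(\ker\X(f))_{t,u}\le\rank(\ker f)_{t,u},\qquad
\rank(\coker\X(f))_{t,u}\le\rank(\coker f)_{t,u}.
\]
\end{proposition}

\begin{proof}
Any subspace $V\subseteq N_u$ is the value at $u$ of the submodule it generates. The bijection above, applied to that submodule, gives $|\Lambda(V)|=\dim V$.

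Let $L=\im f$ and $V=L_u+\im N_{t,u}$. Suppose that a bar $N[D,k]\setminus L[D,k]$ from \eqref{eq:diff} contains $t$ and $u$. Then $N_t$ has a $D$-pure subspace of dimension $k$, and since $u\in D$, its image is such a subspace of $V$. Thus $(D,k)\in\Lambda(V)\setminus\Lambda(L_u)$. As $\Lambda(L_u)\subseteq\Lambda(V)$, this set has $\dim V-\dim L_u=\rank(N/L)_{t,u}$ elements. The inequality for kernels follows by dualizing as in Corollary~\ref{cor:quot}.
\end{proof}

\begin{remark}
For $1<p<\infty$, the $p$th power of the length of an interval $I$ is the integral of $p(p-1)(u-t)^{p-2}$ over the pairs $t<u$ in $I$. Only countably many bars have positive length, since each such bar contains a rational. Integrating Proposition~\ref{prop:rank} therefore shows that the sum of the $p$th powers of the bar lengths is no larger for $\coker\X(f)$ than for $\B(\coker f)$, and likewise for kernels. For monomorphisms and epimorphisms of tame modules, this inequality is due to Agerberg, Guidolin, Ren, and Scolamiero \cite{AGRS}. See also Skraba and Turner \cite{ST} for related bounds on Wasserstein distances.
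\end{remark}

\section{Discussion}

The induced matching is defined by sorting bars, which hides its relation to the morphism that induces it. Lemma~\ref{lem:pure} restores that relation: it expresses membership in the $k$th sorted bar by the existence of a subspace, and subspaces can be moved by linear maps. Moving them along an inclusion shows that the matching exists, and moving them along an internal map bounds its cokernel.

The lemma depends on the total order of $\R$ in two places. Bars with a common death are nested, and the death of a vector is the death of one of the bars in its support. Both facts can fail for interval decomposable modules over $\R^n$ with $n\geq2$, so the argument does not extend as it stands to several parameters.

\end{document}
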